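\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Density Version of the Three Primes Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shao's theorem that a set of primes with
relative lower density above $5/8$ represents every large odd integer
as a sum of three of its elements. The proof uses no machine
computation, no transference principle and no restriction theorem. It
also shows that, in the representation of $N$, one prime can be taken
to be at most $N/\log N$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns sums of three primes drawn from a dense set.
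Vinogradov \cite{vinogradov} showed in 1937 that every large odd
integer is a sum of three primes, and one may ask how many primes can
be discarded before this fails. For a subset $A$ of the set
$\mathcal{P}$ of primes, write
\[ \underline{\delta}(A)=\liminf_{x\to\infty}
   \frac{|A\cap[1,x]|}{|\mathcal{P}\cap[1,x]|}. \]
Our purpose is to give a simple proof of the answer found by Shao
\cite{shao}.

\begin{thm}[Shao]\label{thm:main}
If $A\subset\mathcal{P}$ and $\underline{\delta}(A)>5/8$, then every
sufficiently large odd integer belongs to $A+A+A$.
\end{thm}

Shao also observed that the threshold is sharp. The primes in the
classes $1,2,4,7,13$ modulo $15$ have density $5/8$, and no three of
them add up to $14$ modulo $15$.

The first theorem of this kind is due to Li and Pan \cite{lipan}, who
treated three sets whose lower densities satisfy
$\delta_1+\delta_2+\delta_3>2$. Shen \cite{shen} extended Theorem
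\ref{thm:main} to three sets with $\delta_1>5/8$ and
$\delta_2,\delta_3\geq 5/8$. These papers, like the later works
\cite{alsetrishao,lmrv,zhao} on related problems, combine a local
theorem with Green's transference principle \cite{green}. In
\cite{shao} the local theorem needs a case analysis for a quadratic
inequality in three sequences, a computer search modulo $15$, and
linear programming in $34$ cases. The transference step needs a
restriction theorem for the primes, smoothing by Bohr sets, and a
counting version of the Cauchy--Davenport theorem. We know of no
earlier proof of Theorem \ref{thm:main} that avoids either the
computer or transference.

Our argument is no longer for three sets than for one, so we present
it in that form. Throughout the paper $\theta\in(0,1)$ is defined by
\[ 4^{\theta}=4/3. \]

\begin{thm}\label{thm:three}
Let $A_1,A_2,A_3\subset\mathcal{P}$ and put
$\delta_i=\underline{\delta}(A_i)$. Suppose that
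\begin{equation}\label{eq:hyp}
\delta_3>1/2,\qquad \delta_1+\delta_2+(2\delta_3-1)^{\theta}>2.
\end{equation}
Then every sufficiently large odd integer $N$ has a representation
$N=p_1+p_2+p_3$ with $p_i\in A_i$ and $p_3\leq N/\log N$.
\end{thm}

If $\delta_3\geq 5/8$ then $(2\delta_3-1)^\theta\geq 3/4$, so Theorem
\ref{thm:main} and Shen's theorem follow at once. The theorem of Li
and Pan follows on taking $\delta_3$ to be the largest density, since
$(2\delta-1)^\theta\geq\delta$ on $[5/8,1]$ by concavity.

The smallness of $p_3$ is what simplifies the analysis. When $p_3$ is
small, $p_1$ and $p_2$ range over almost all of $[1,N]$. We then only
need residue classes, adding up to $N$, in which $A_3$ has positive
density and the densities of $A_1$ and $A_2$ add up to more than $1$.
In such classes the pigeonhole principle can be applied directly to
the triples of primes with $p_3\in A_3$. Each count that arises has
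one prime not restricted to any $A_i$, so the classical circle method
evaluates it.

The residue classes are supplied by the following inequality, which is
the main new ingredient. For $X\subset\Z_m^*$ write
$d(X)=|X|/\phi(m)$, with the convention $\Z_1^*=\Z_1=\{0\}$.

\begin{prop}\label{prop:local}
Let $m$ be squarefree and coprime to $6$, and let
$X,Y,Z\subset\Z_m^*$. If $X+Y+Z\neq\Z_m$, then
\[ d(X)+d(Y)+d(Z)^{\theta}\leq 2. \]
\end{prop}

Taking the prime $3$ into account gives:

\begin{cor}\label{cor:local}
Let $m$ be odd and squarefree, and let $X,Y,Z\subset\Z_m^*$ with
$d(Z)\geq 1/2$. If $X+Y+Z\neq\Z_m$, then
\[ d(X)+d(Y)+(2d(Z)-1)^{\theta}\leq 2. \]
\end{cor}

Equality holds in Proposition \ref{prop:local} when $m=5$, $X=\Z_5^*$
and $|Y|=|Z|=1$. This example dictates the value of $\theta$.

Several of our tools are borrowed. Induction on the prime factors of
$m$, with the Cauchy--Davenport theorem applied to the fibres, comes
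from \cite{lipan,shao}. It is a compression argument of the kind used
in \cite{matomaki,zhao}. The passage to residue classes is the
$W$-trick of \cite{green}. Alsetri and Shao \cite{alsetrishao} used
two densities with sum above $1$ in the binary problem, applying the
pigeonhole principle after transference. The sources of our two
analytic lemmas are indicated where they appear.

Section \ref{sec:lem} contains two inequalities for sequences, and
Section \ref{sec:loc} derives the local results from them. In Section
\ref{sec:proof} we count triples of primes and deduce Theorem
\ref{thm:three}. Beyond elementary estimates, we quote only the
Cauchy--Davenport theorem, the Siegel--Walfisz theorem, and
Vinogradov's bound for exponential sums over primes.

\section{Lemmata}\label{sec:lem}

\begin{lem}\label{lem:choice}
Let $n\geq 4$ be even. Let $\zeta_0\geq\cdots\geq\zeta_{n-1}\geq 0$
have average $\zeta$, and put $\zeta_n=0$. If $n=4$, assume also that
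every $\zeta_i$ is $0$ or $1$. Then for some $k\in\{1,2,n\}$,
\[ \Big(1-\frac1k\Big)\zeta_0^{\theta}+\frac1k\,\zeta_k^{\theta}
   \geq\zeta^{\theta}. \]
\end{lem}

\begin{proof}
If $\zeta_1\geq\zeta$, take $k=1$. If $\zeta_0\geq 4\zeta$, take $k=n$
and use $\frac34\cdot 4^\theta=1$. These two cases cover $n=4$, where
either $\zeta_1=1$ or $\zeta_0=4\zeta$.

So let $n\geq 6$, $\zeta_1<\zeta$, and $\zeta_0=(1+4t)\zeta$ with
$0\leq t<3/4$. From $n\zeta\leq\zeta_0+\zeta_1+(n-2)\zeta_2$ we get
\[ \zeta_2\geq\Big(1-\frac{4t}{n-2}\Big)\zeta\geq(1-t)\zeta. \]
Thus $k=2$ works provided that $(1+4t)^\theta+(1-t)^\theta\geq 2$.
This holds because the left side is concave in $t$, equals $2$ at
$t=0$, and equals $\frac43+\frac34>2$ at $t=\frac34$.
\end{proof}

\begin{lem}\label{lem:seq}
Let $n$, $\zeta_0,\ldots,\zeta_n$ and $\zeta$ be as in Lemma
\ref{lem:choice}. Let $\xi_0,\ldots,\xi_{n-1}$ and
$\eta_0,\ldots,\eta_{n-1}$ be real sequences with averages $\xi$ and
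$\eta$. Suppose that $\xi_i+\eta_j+\zeta_k^\theta\leq 2$ for all
indices with $i+j+k=n$. Then $\xi+\eta+\zeta^\theta\leq 2$.
\end{lem}

\begin{proof}
Let $k$ be given by Lemma \ref{lem:choice}, so that $k\mid n$. For
$0\leq i<n$, apply the hypothesis to the triple
\[ (i,\,n-i,\,0)\ \text{ if }k\nmid i,\qquad
   (i,\,n-k-i,\,k)\ \text{ if }k\mid i. \]
The middle index takes each value $0,\ldots,n-1$ exactly once.
Averaging over $i$ gives
$\xi+\eta+(1-\frac1k)\zeta_0^\theta+\frac1k\zeta_k^\theta\leq 2$,
which suffices by the choice of $k$.
\end{proof}

\section{Local Results}\label{sec:loc}

The Cauchy--Davenport theorem \cite[Theorem 5.4]{taovu} states that
$|U+V|\geq\min(p,|U|+|V|-1)$ for $p$ prime and nonempty
$U,V\subset\Z_p$. Hence three nonempty subsets of $\Z_p$ whose sizes
add up to at least $p+2$ have sumset $\Z_p$.

\begin{proof}[Proof of Proposition \ref{prop:local}]
We use induction on the number of prime factors of $m$. If $m=1$, one
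of the three sets is empty and the inequality is clear.

Otherwise write $m=m'p$, where $p$ is the largest prime factor of $m$,
and put $n=p-1$. Identify $\Z_m$ with $\Z_{m'}\times\Z_p$ and fix
$(u,v)\notin X+Y+Z$. For $0\leq i\leq n$, let $X_i$ be the set of
$a\in\Z_{m'}^*$ whose fibre $\{s:(a,s)\in X\}$ has more than $i$
elements. Then
\[ X_0\supset X_1\supset\cdots\supset X_n=\emptyset,\qquad
   d(X)=\frac1n\sum_{i=0}^{n-1}d(X_i). \]
Define $Y_j$ and $Z_k$ in the same way.

If $i+j+k=n$, then $u\notin X_i+Y_j+Z_k$. Indeed, a representation of
$u$ would give three nonempty fibres of total size at least $n+3=p+2$,
and their sumset would contain $v$. The induction hypothesis therefore
gives
\[ d(X_i)+d(Y_j)+d(Z_k)^\theta\leq 2\qquad(i+j+k=n). \]
If $n=4$, then $p=5$ and $m'=1$, so every $d(Z_k)$ is $0$ or $1$. Thus
Lemma \ref{lem:seq} applies in all cases, and it yields the required
inequality.
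\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:local}]
If $3\nmid m$, use Proposition \ref{prop:local} and
$2d(Z)-1\leq d(Z)$. Otherwise identify $\Z_m$ with
$\Z_{m/3}\times\Z_3$ and fix $(u,v)\notin X+Y+Z$. For $r=\pm1$ let
$X_{(r)}=\{a:(a,r)\in X\}$, and define $Y_{(r)}$ and $Z_{(r)}$
likewise. Both sets $Z_{(r)}$ have density at least $2d(Z)-1$. So
whenever $r_1+r_2+r_3=v$ in $\Z_3$ with $r_i=\pm1$, Proposition
\ref{prop:local} gives
\[ d(X_{(r_1)})+d(Y_{(r_2)})+(2d(Z)-1)^\theta\leq 2. \]
Take $(r_1,r_2,r_3)=(r,r,r)$ if $v=0$, and $(r,-r,v)$ if $v\neq0$.
Averaging over $r=\pm1$ proves the corollary.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and Theorem \ref{thm:three}}
\label{sec:proof}

\subsection{Counting with one free prime}

Let $N$ be large, and put
\[ L=\log N,\qquad y=N/L,\qquad Q=L^{20},\qquad z=\log L,\qquad
   W=\prod_{p\leq z}p. \]
Then $W\leq 4^z\leq L^2$. All terms $o(1)$ tend to $0$ as
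$N\to\infty$, uniformly in the residue classes and in the sets $B,C$
below. Write $e(t)=e^{2\pi it}$. Let $\lambda(k)=\log k$ if $k$ is
prime, and $\lambda(k)=0$ otherwise. For finite sets of primes $B$ and
$C$, define
\[ S_B(t)=\frac{\phi(W)}{N}\sum_{p\in B}\lambda(p)e(pt),\qquad
   T_C(t)=\frac{\phi(W)}{y}\sum_{p\in C}\lambda(p)e(pt), \]
\[ R(B,C)=\frac{\phi(W)^3}{WNy}\sum_{p\in B}\sum_{p'\in C}
   \lambda(p)\lambda(p')\lambda(N-p-p'). \]

\begin{prop}\label{prop:count}
Suppose that $b$, $c$ and $N-b-c$ are coprime to $W$. Let $B$ be any
set of primes $p<N-y$ with $p\equiv b\pmod W$, and let $C$ be any set
of primes $p\leq y$ with $p\equiv c\pmod W$. Then
\[ R(B,C)=S_B(0)T_C(0)+o(1). \]
\end{prop}

We first recall two classical estimates. The Siegel--Walfisz theorem
\cite[Chapter 22]{davenport} gives, for each fixed $K$,
\[ \sum_{p\leq x,\ p\equiv a\,(q)}\lambda(p)
   =\frac{x}{\phi(q)}+O_K(NL^{-K})
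   \qquad(0\leq x\leq N,\ q\leq L^K,\ (a,q)=1). \]
For a rational $\alpha\in\R/\Z$ with denominator $q$ in lowest terms,
put $w(\alpha)=\mu(q)/\phi(q)$. This is the average of $e(a\alpha)$
over $a\in\Z_q^*$. Suppose that $q\leq Q^2$, $V\in\{1,W\}$ and
$(bq,V)=1$. Splitting into classes modulo $qV$, we obtain
\begin{equation}\label{eq:sw}
\sum_{p\leq x,\ p\equiv b\,(V)}\lambda(p)e(p\alpha)
=\frac{w(\alpha)x}{\phi(V)}+O(NQ^{-3})\qquad(0\leq x\leq N).
\end{equation}
Next, write $\widehat f(t)=\sum_{k=1}^Nf(k)e(kt)$. Vinogradov's
estimate \cite[Theorem 3.1]{vaughan} states that if $(a,q)=1$,
$q\leq N$ and $|t-a/q|\leq q^{-2}$, then
\begin{equation}\label{eq:vin}
\widehat\lambda(t)\ll\big(Nq^{-1/2}+N^{4/5}+N^{1/2}q^{1/2}\big)L^4.
\end{equation}

The proof of Proposition \ref{prop:count} has two steps. The first
replaces $\lambda$ by a truncated Ramanujan expansion. This is a
standard device, used for instance by Heath-Brown \cite{heathbrown}.
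Let $F$ be the set of rational $\alpha\in\R/\Z$ for which $W\alpha$
has denominator at most $Q$, and set
\[ \lambda^\sharp(k)=\sum_{\alpha\in F}w(\alpha)e(-k\alpha). \]

\begin{lem}\label{lem:approx}
We have $\widehat\lambda(t)-\widehat{\lambda^\sharp}(t)\ll NL^{-6}$
for all real $t$.
\end{lem}

\begin{proof}
Let $D(t)=\sum_{k=1}^Ne(kt)$, so that $|D(t)|\leq\|t\|^{-1}$, where
$\|t\|$ is the distance to the nearest integer. Let $\alpha$ be a
point of $F$ nearest to $t$. The denominators in $F$ are at most
$WQ\leq Q^{3/2}$, so $F$ has at most $Q^3$ points, spaced at least
$Q^{-3}$ apart. Hence
\[ \widehat{\lambda^\sharp}(t)=w(\alpha)D(t-\alpha)+O(Q^6). \]
If $\|t-\alpha\|\leq Q/N$, then \eqref{eq:sw} with $V=1$ and partial
summation give
$\widehat\lambda(t)=w(\alpha)D(t-\alpha)+O(NQ^{-2})$, and we are done.

Otherwise $|D(t-\alpha)|\leq N/Q$. By Dirichlet's theorem there is a
reduced fraction with $q\leq N/Q$ and $|t-a/q|\leq Q/(qN)$. It is
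nearer to $t$ than $\alpha$ is, so it lies outside $F$, and $q>Q$. Now
\eqref{eq:vin} gives $\widehat\lambda(t)\ll NL^4Q^{-1/2}=NL^{-6}$.
\end{proof}

Let $G$ be the set of nonzero rational $\alpha\in\R/\Z$ whose
denominator is squarefree, coprime to $W$, and at most $Q$. The points
of $F$ where $w\neq0$ are exactly the sums $a/W+\alpha$ with
$a\in\Z_W$ and $\alpha\in G\cup\{0\}$. These sums are distinct, and
$w(a/W+\alpha)=w(a/W)w(\alpha)$. For $(k,W)=1$ we have
\[ \sum_{a\in\Z_W}w(a/W)e(-ka/W)=\sum_{q\mid W}\frac{1}{\phi(q)}
   =\frac{W}{\phi(W)}, \]
and therefore
\begin{equation}\label{eq:factor}
\frac{\phi(W)}{W}\lambda^\sharp(k)
=1+\sum_{\alpha\in G}w(\alpha)e(-k\alpha).
\end{equation}

The second step shows that the frequencies in $G$ are negligible. The
lemma we need is a weak large sieve inequality for primes, and it
takes the place of the restriction theorem. Its proof is the usual
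duality argument; compare the stronger estimates in
\cite{bourgain,green,ramareruzsa}.

\begin{lem}\label{lem:tail}
For $B,C$ as in Proposition \ref{prop:count} and $S\in\{S_B,T_C\}$,
\[ \Delta:=\sum_{\alpha\in G}|w(\alpha)|\,|S(\alpha)|^2=o(1). \]
\end{lem}

\begin{proof}
We treat $S=S_B$; for $T_C$, replace $B,b,N$ by $C,c,y$. Let
$\nu(p)=\phi(W)\lambda(p)/N$ for primes $p\leq N$ with
$p\equiv b\pmod W$, and $\nu(p)=0$ for other primes. By \eqref{eq:sw}
with $V=W$, we have $\sum_p\nu(p)\ll 1$ and
\[ \sum_p\nu(p)e(p(\alpha-\beta))=w(\alpha-\beta)+O(Q^{-2})
   \qquad(\alpha,\beta\in G). \]
Put $H(p)=\sum_{\alpha\in G}|w(\alpha)|\overline{S(\alpha)}e(p\alpha)$,
so that $\Delta=\sum_{p\in B}\nu(p)H(p)$. Apply the Cauchy--Schwarz
inequality and then drop the condition $p\in B$. This gives
\[ \Delta^2\ll\sum_p\nu(p)|H(p)|^2
   \ll\sum_{\alpha,\beta\in G}|w(\alpha)w(\beta)S(\alpha)S(\beta)|
   \big(|w(\alpha-\beta)|+Q^{-2}\big). \]
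Since $2|S(\alpha)S(\beta)|\leq|S(\alpha)|^2+|S(\beta)|^2$ and
$\sum_{\beta\in G}|w(\beta)|\leq Q$, it follows that
\[ \Delta\ll Q^{-1}+\max_{\alpha\in G}\sum_{\beta\in G}
   |w(\beta)w(\alpha-\beta)|. \]

Extend the last sum to all $\beta$ whose denominator divides
$\prod_{z<p\leq Q}p$. By the Chinese remainder theorem it becomes a
product over these primes. If $p$ does not divide the denominator of
$\alpha$, its factor is $1+(p-1)/(p-1)^2=p/(p-1)$. If it does, its
factor is
\[ \frac{2}{p-1}+\frac{p-2}{(p-1)^2}\leq\frac3z\cdot\frac{p}{p-1}. \]
The second case occurs at least once, because $\alpha\neq0$. By
Mertens' estimate and $\log Q=20z$,
\[ \Delta\ll Q^{-1}+\frac1z\prod_{z<p\leq Q}\frac{p}{p-1}
   \ll\frac{\log Q}{z\log z}=\frac{20}{\log z}=o(1). \qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:count}]
For $p\in B$ and $p'\in C$, the integer $N-p-p'$ lies in $[1,N]$ and
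is coprime to $W$. In particular,
\[ R(B,C)=\frac{\phi(W)}{W}\int_0^1
   S_B(t)T_C(t)\widehat\lambda(t)e(-Nt)\,dt. \]
Parseval's identity gives
$\|S_B\|_2^2\leq\phi(W)LS_B(0)/N\ll L^3/N$, and similarly
$\|T_C\|_2^2\ll L^3/y=L^4/N$. By Lemma \ref{lem:approx}, replacing
$\widehat\lambda$ by $\widehat{\lambda^\sharp}$ changes the integral
by $O(NL^{-6}\|S_B\|_2\|T_C\|_2)=o(1)$. We may thus replace
$\lambda(N-p-p')$ by $\lambda^\sharp(N-p-p')$ in $R(B,C)$, and
\eqref{eq:factor} yields
\[ R(B,C)=S_B(0)T_C(0)+\sum_{\alpha\in G}
   w(\alpha)e(-N\alpha)S_B(\alpha)T_C(\alpha)+o(1). \]
The sum over $G$ is $o(1)$ by the Cauchy--Schwarz inequality and Lemma
\ref{lem:tail}.
\end{proof}

\subsection{Deduction of Theorem \ref{thm:main} and Theorem
\ref{thm:three}}

Fix $\epsilon>0$ so small that \eqref{eq:hyp} still holds with each
$\delta_i$ replaced by $\delta_i-2\epsilon$. Let $N$ be large and odd.
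For $b\in\Z_W^*$, let $A_i(b)$ consist of the primes $p\in A_i$ with
$p\equiv b\pmod W$ that satisfy $y<p<N-y$ (if $i=1,2$) or $p\leq y$
(if $i=3$). Put
\[ f_1(b)=S_{A_1(b)}(0),\qquad f_2(b)=S_{A_2(b)}(0),\qquad
   f_3(b)=T_{A_3(b)}(0). \]
By \eqref{eq:sw}, $0\leq f_i\leq 1+\epsilon$. The prime number theorem
gives $\sum_{p\in A_i,\,p\leq x}\log p\geq(\delta_i-o(1))x$ as
$x\to\infty$. Since $y=o(N)$ and $\log W=o(y)$, the average of $f_i$
over $\Z_W^*$ is at least $\delta_i-\epsilon$.

We first choose the residue classes. For $0\leq t\leq1$, define
subsets of $\Z_W^*$ by
\[ X^t=\{f_1\geq\epsilon+t\},\qquad Y^t=\{f_2\geq\epsilon+1-t\},\qquad
   Z=\{f_3\geq\epsilon\}. \]
As $f_3\leq\epsilon+1_Z$, we have $d(Z)\geq\delta_3-2\epsilon$. The
integral $\int_0^1d(X^t)\,dt$ is the average of
$\max(f_1-\epsilon,0)$, so it is at least $\delta_1-2\epsilon$.
Likewise $\int_0^1d(Y^t)\,dt\geq\delta_2-2\epsilon$. By the choice of
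$\epsilon$, we have $d(Z)>1/2$, and for some $t$
\[ d(X^t)+d(Y^t)+(2d(Z)-1)^\theta>2. \]
Apply Corollary \ref{cor:local} with $m=W/2$, identifying $\Z_W^*$
with $\Z_m^*$. We obtain $b_1,b_2,b_3\in\Z_W^*$ such that
$b_1+b_2+b_3\equiv N\pmod m$ and
\begin{equation}\label{eq:classes}
f_1(b_1)+f_2(b_2)\geq 1+2\epsilon,\qquad f_3(b_3)\geq\epsilon.
\end{equation}
The congruence holds modulo $W$ as well, because both sides are odd.

Let $B=A_1(b_1)$ and $C=A_3(b_3)$. Let $B'$ be the set of primes
$p<N-y$ with $p\equiv b_2\pmod W$ and $p\notin A_2$. Since $B'$ is
disjoint from $A_2(b_2)$, \eqref{eq:sw} gives
$S_{B'}(0)\leq 1-f_2(b_2)+o(1)$.

Suppose that $N$ has no representation of the required form. If
$p_1\in B$, $p_3\in C$ and $p_2=N-p_1-p_3$ is prime, then
$p_2\notin A_2$. Also $p_2\equiv b_2\pmod W$ and $p_2<N-y$, so
$p_2\in B'$. The injection $(p_1,p_3)\mapsto(p_2,p_3)$ thus takes each
nonzero term of $R(B,C)$ to an equal term of $R(B',C)$, and hence
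\[ R(B,C)\leq R(B',C). \]
Applying Proposition \ref{prop:count} to both sides, we find that
\[ f_1(b_1)f_3(b_3)\leq(1-f_2(b_2))f_3(b_3)+o(1). \]
By \eqref{eq:classes} this gives $2\epsilon^2\leq o(1)$, which is
false for large $N$. Theorem \ref{thm:three} follows, and with it
Theorem \ref{thm:main}. \qed

\medskip

We close by comparing the two local problems. In \cite{shao} all three
primes are taken below $2N/3$. One then needs classes whose three
densities are positive and have sum above $3/2$, and it is this
weighted statement that is proved by linear programming. In
\eqref{eq:classes} the condition on the third density is separate from
the condition on the other two. That is why a single choice of level
sets reduces our local problem to one about sets.

\begin{thebibliography}{99}

\bibitem{alsetrishao}
A.~Alsetri and X.~Shao, \emph{Density versions of the binary Goldbach
problem}, Acta Arith. \textbf{218} (2025); arXiv:2405.18576.

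\bibitem{bourgain}
J.~Bourgain, \emph{On $\Lambda(p)$-subsets of squares}, Israel J.
Math. \textbf{67} (1989), 291--311.

\bibitem{davenport}
H.~Davenport, \emph{Multiplicative number theory}, 3rd ed., Springer,
2000.

\bibitem{green}
B.~Green, \emph{Roth's theorem in the primes}, Ann. of Math. (2)
\textbf{161} (2005), 1609--1636.

\bibitem{heathbrown}
D.~R. Heath-Brown, \emph{The ternary Goldbach problem}, Rev. Mat.
Iberoamericana \textbf{1} (1985), 45--59.

\bibitem{lmrv}
M.~T. Lacey, H.~Mousavi, Y.~Rahimi and M.~N. Vempati, \emph{A density
theorem for higher order sums of prime numbers}, arXiv:2411.01296.

\bibitem{lipan}
H.~Li and H.~Pan, \emph{A density version of Vinogradov's three primes
theorem}, Forum Math. \textbf{22} (2010), 699--714.

\bibitem{matomaki}
K.~Matom\"aki, \emph{Sums of positive density subsets of the primes},
Acta Arith. \textbf{159} (2013), 201--225.

\bibitem{ramareruzsa}
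O.~Ramar\'e and I.~Z. Ruzsa, \emph{Additive properties of dense
subsets of sifted sequences}, J. Th\'eor. Nombres Bordeaux \textbf{13}
(2001), 559--581.

\bibitem{shao}
X.~Shao, \emph{A density version of the Vinogradov three primes
theorem}, Duke Math. J. \textbf{163} (2014), 489--512.

\bibitem{shen}
Q.~Shen, \emph{The ternary Goldbach problem with primes in positive
density sets}, J. Number Theory \textbf{168} (2016), 334--345.

\bibitem{taovu}
T.~Tao and V.~H. Vu, \emph{Additive combinatorics}, Cambridge
University Press, 2006.

\bibitem{vaughan}
R.~C. Vaughan, \emph{The Hardy--Littlewood method}, 2nd ed., Cambridge
University Press, 1997.

\bibitem{vinogradov}
I.~M. Vinogradov, \emph{Representation of an odd number as a sum of
three primes}, Dokl. Akad. Nauk SSSR \textbf{15} (1937), 291--294.

\bibitem{zhao}
G.~Zhao, \emph{On sums of dense subsets of squares and prime squares},
arXiv:2612.22497.

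\end{thebibliography}

\end{document}
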